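\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}_G}
\DeclareMathOperator{\Ad}{Ad}

\title{On the One-Point Completion of Immersed Open Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With respect to a constant coefficient Sobolev metric, an immersed open curve can shrink to a point along a path of finite length. Bauer, Maor and Michor asked whether all such degenerations represent a single point of the metric completion, and Gelman and Maor showed that for real-valued curves they do not. We prove that the answer is positive for every second-order metric once the ambient dimension is at least two. For curves in $\R^d$, $d\ge2$, or in a connected manifold of bounded geometry and dimension $d\ge2$, the completion adds exactly one point. In the Euclidean case every curve is joined to this point by a minimizing geodesic, so these metrics are also geodesically incomplete.
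\end{abstract}

\section{Introduction}

\subsection{Background}

Reparametrization-invariant Sobolev metrics on spaces of curves are a basic tool of shape analysis and a central example in infinite-dimensional Riemannian geometry. They were introduced to repair the $L^2$-metric, whose geodesic distance vanishes \cite{MM06}. Second order is the lowest integer order at which they can be complete, and second-order metrics are used in numerical curve matching \cite{BBCM19}.

For closed curves, constant coefficient metrics of order $n\ge2$ are metrically and geodesically complete \cite{BrMM14,Bru15,BMM23}; see \cite{BHM24} for fractional orders. For open curves they are incomplete, since a segment can be shrunk to a point at finite cost \cite{BBCM19}. Bauer, Maor and Michor proved that a Cauchy sequence can fail to converge only if its lengths tend to zero, and asked the following.

\begin{question}[{\cite[Questions 6.4 and 6.5]{BMM23}}]\label{q:BMM}
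Consider open curves of class $H^n$ in a manifold $\N$ of bounded geometry, with a constant coefficient metric of order $n\ge2$. Is the metric completion obtained by adding one point? Is the space geodesically complete?
\end{question}

For $\N=\R$ and metrics with a second-order term, the first question has a negative answer \cite{Gel25,GM26}. Gelman and Maor \cite{GM26} showed that a shrinking curve remembers its parametrization, and that the added points form a copy of the group of $H^n$-diffeomorphisms of the interval. They conjectured the same description for $\N=\R^d$. To our knowledge, the completion has not been determined for any metric in this class when $d\ge2$.

In this paper we determine it for all second-order metrics and all targets of dimension $d\ge2$.

\subsection{Main result}

Let $\N$ be a connected, complete Riemannian manifold of bounded geometry, and let
\[
\I\coloneqq\big\{c\in H^2([0,1],\N): c'(\theta)\ne0\text{ for all }\theta\big\}.
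\]
We endow $\I$ with the metric
\begin{equation}\label{eq:G}
G_c(h,h)\coloneqq\int_0^1 \big(a_0|h|^2+a_1|\nabla_sh|^2+a_2|\nabla_s^2h|^2\big)\,ds,\qquad a_0,a_2>0,\ a_1\ge0,
\end{equation}
where $ds=|c'|\,d\theta$ and $\nabla_s=|c'|^{-1}\nabla_\theta$. We write $\dist$ for the geodesic distance and $\overline\I$ for the metric completion.

\begin{theorem}\label{thm:main}
Let $\dim\N\ge2$, and let $G$ be any metric of the form \eqref{eq:G}. Then
\[
\overline\I=\I\sqcup\{\zero\}
\]
for a single point $\zero$, which is the limit of every Cauchy sequence whose lengths tend to zero. If $\N=\R^d$, then $\e c\to\zero$ as $\e\to0$, for every $c\in\I$.
\end{theorem}

Together with \cite{GM26}, this describes the completion for second-order metrics on curves in $\R^d$ for every $d\ge1$. It shows that the description conjectured in \cite{GM26} does not hold for $n=2$ and $d\ge2$. The consequence predicted there for unparametrized curves does hold: their completion has one additional point, because a Cauchy sequence in the quotient has a subsequence that lifts to a Cauchy sequence in $\I$.

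We also answer the second part of Question~\ref{q:BMM} for these metrics in Euclidean space.

\begin{cor}\label{cor:geo}
Let $\N=\R^d$, $d\ge2$. Every $c\in\I$ is joined to $\zero$ by a minimizing geodesic; in particular, $(\I,G)$ is geodesically incomplete. Any two curves are joined either by a minimizing geodesic in $\I$, or by a minimizing path made of two geodesics that meet at $\zero$.
\end{cor}

The main difficulty is that we have no control on the shapes of the curves in a Cauchy sequence. They may develop oscillations and loops on ever smaller scales.

We attach to a curve the null vector field $p=(|c'|,c')$ in Minkowski space. Deformations of $c$ act on $p$ by Lorentz boosts, and the second-order term of $G$ does not see boosts that are constant along the curve. This allows us to compare $\dist$, on short curves, with a distance $\varrho$ that is exactly homogeneous under scaling. The latter defines a cone, whose vertex corresponds to $\zero$.

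We then show that if a curve can be collapsed at cost $\delta$, \emph{in any way}, then it can be moved to a reparametrized half-size copy of itself at cost $C\delta$. We first redistribute its curvature, so that half of the curve consists of straight pieces. We tilt these pieces slightly, follow the collapse, remove them near its end at almost no cost, and run the collapse backwards. By homogeneity, the curve is within $C\delta$ of the vertex.

The action of the Lorentz group on curves in the light cone is classical in conformal geometry (see, e.g., \cite{AM17}), and generating missing directions by conjugation is a standard device of control theory. Corollary~\ref{cor:geo} uses the direct method, as in \cite{Bru15,BMM23}.

Our argument is specific to second order: inserting straight pieces preserves the $H^1$-regularity of $\nabla_sh$, but not higher regularity. We leave the following open.

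\begin{question}
Does Theorem~\ref{thm:main} hold for metrics of order $n\ge3$?
\end{question}

The paper is organized as follows. Section~\ref{sec:prelim} introduces the distance $\varrho$, and Section~\ref{sec:est} compares it with $\dist$. Section~\ref{sec:collapse} contains the key estimate, Proposition~\ref{prop:key}. Theorem~\ref{thm:main} is proved for $\R^d$ in Section~\ref{sec:proof} and for general $\N$ in Section~\ref{sec:mfd}. Corollary~\ref{cor:geo} is proved in Section~\ref{sec:geo}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d=\dim\N\ge2$, and $C$ denotes constants that depend only on $d$, on the $a_i$, and on a bound for the curvature of $\N$. A prime denotes $\partial_\theta$. We write $\ell_c$ for the length of $c$, and $\|h\|_c=G_c(h,h)^{1/2}$. The metric $G$ is smooth and strong \cite{BMM23}, so $\dist$ induces the $H^2$-topology. We use the following result.

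\begin{theorem}[{\cite[Lemma 6.6 and Theorem 6.3]{BMM23}}]\label{thm:BMM}
The function $c\mapsto\ell_c^{3/2}$ is Lipschitz on every metric ball of $\I$. A Cauchy sequence whose lengths are bounded away from zero converges in $\I$.
\end{theorem}

Except in Section~\ref{sec:mfd}, we take $\N=\R^d$. Define
\[
(\sigma,q,\gamma)\coloneqq
\begin{cases}(\tfrac12,\,2,\,\tfrac14)&\text{if }a_1>0,\\[2pt](\tfrac32,\,3,\,\tfrac12)&\text{if }a_1=0.\end{cases}
\]
In both cases $q=\sigma+\frac32$, $q\gamma=\sigma$ and $\gamma\le\frac12$.

\begin{lemma}\label{lem:norm}
Let $\ell=\ell_c\le1$, $h\in T_c\I$ and $b=\partial_sh$. Then
\[
\ell^\sigma\|b\|_\infty+\|\partial_sb\|_{L^2(ds)}\le C\|h\|_c.
\]
If $h(0)=0$, the reverse inequality also holds, up to a constant. A different upper bound on $\ell$ only changes the constants.
\end{lemma}

\begin{proof}
With norms in $L^2(ds)$, we have $\ell^{1/2}\|b\|_\infty\le\|b\|+\ell\|\partial_sb\|$. Interpolation on an interval of length $\ell$ gives $\ell\|b\|\le C(\|h\|+\ell^2\|\partial_sb\|)$. This proves the first claim. For the second, use $\|b\|\le\ell^{1/2}\|b\|_\infty$ and $\|h\|\le\ell^{3/2}\|b\|_\infty$.
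\end{proof}

We write points of $\R^{1+d}$ as $x=(x^0,\vec x)$, and set $\langle x,y\rangle=x^0y^0-\vec x\cdot\vec y$. The symbol $|\cdot|$ denotes the Euclidean norm and the associated operator norm. The group $SO^+(1,d)$ acts on the light cone $\mathcal C=\{x:x^0=|\vec x|>0\}$. Its Lie algebra $\g$ is the direct sum of $\mathfrak{so}(d)$ and the space of \emph{boosts}
\[
B(b)x\coloneqq(b\cdot\vec x,\ x^0b),\qquad b\in\R^d.
\]
Every $g\in SO^+(1,d)$ is a rotation times $e^{\tau B(e)}$, with $|e|=1$ and $\tau\ge0$. It follows that
\begin{equation}\label{eq:Ad}
|g|=|g^{-1}|=e^\tau,\qquad|\Ad_g|\le C|g|.
\end{equation}

Let $\PP\coloneqq H^1([0,1],\mathcal C)$. We write $p\in\PP$ as $p=p^0(1,v)$, where $p^0$ is the \emph{speed} and $v$ the \emph{direction}. We set $\ell_p=\int_0^1p^0\,d\theta$ and $c_p(\theta)=\int_0^\theta\vec p$. Thus $\PP$ is identified with the curves that start at the origin. If $c(t)$ is a path in $\I$ and $p=(|c'|,c')$, then
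\begin{equation}\label{eq:boost}
\partial_tp=B(b)\,p,\qquad b=\partial_s\partial_tc.
\end{equation}

We now allow arbitrary elements of $\g$ in this equation. For an $H^1$ function $X$ with vector or matrix values, let
\[
[X]_p\coloneqq\|X\|_\infty+\Big(\ell_p\int_0^1\frac{|X'|^2}{p^0}\,d\theta\Big)^{1/2}.
\]
Then $\int_0^1|X'|\le[X]_p$ and $[XY]_p\le[X]_p[Y]_p$.

A \emph{control} is a locally integrable map $t\mapsto X(t)\in H^1([0,1],\g)$. Its \emph{flow} solves $\partial_tg=Xg$, $g(0)=I$, and we call $p(t)=g(t)p(0)$ a \emph{controlled path}. Writing $\ell=\ell(t)=\ell_{p(t)}$ and $[X]=[X(t)]_{p(t)}$, we define the \emph{cost} of the path as
\[
\int\ell^\gamma\,[X]\,dt.
\]
Direct differentiation gives
\begin{gather}
|\partial_t\log p^0|\le\sqrt2\,[X],\qquad|\partial_t\ell^\gamma|\le\ell^\gamma[X],\label{eq:speed}\\
g(t)^{-1}g(t)'=\int_0^t\Ad_{g(\tau)^{-1}}X'(\tau)\,d\tau.\label{eq:flow}
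\end{gather}

Let $\varrho(p,\tilde p)$ be the infimum of the costs of controlled paths from $p$ to $\tilde p$. It is symmetric and satisfies the triangle inequality. By \eqref{eq:boost} and the connectedness of $\PP$, it is finite, and continuous in the $H^1$-topology. It is invariant under the reparametrizations $p\mapsto\varphi'\,p\circ\varphi$, where $\varphi$ is an increasing $H^2$-diffeomorphism. Finally,
\[
\varrho(\lambda p,\lambda\tilde p)=\lambda^\gamma\varrho(p,\tilde p)\qquad(\lambda>0).
\]
Summing a geometric series, we see that $\varrho(p,\lambda p)$ is bounded for $\lambda\in(0,1]$. Hence, for fixed $p,\tilde p$,
\begin{equation}\label{eq:vertex}
\varrho(\e p,\tilde\e\tilde p)\to0\qquad\text{as }\e,\tilde\e\to0.
\end{equation}
The \emph{distance to the vertex},
\[
\Delta(p)\coloneqq\lim_{\e\to0}\varrho(p,\e\tilde p),
\]
therefore exists and does not depend on $\tilde p$. The function $\Delta$ is $1$-Lipschitz with respect to $\varrho$, invariant under reparametrizations, and satisfies $\Delta(\lambda p)=\lambda^\gamma\Delta(p)$.

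A controlled path on $[0,T)$, $T\le\infty$, is \emph{collapsing} if its cost is finite and $\ell(t)\to0$ as $t\to T$.

\section{Proof of the main result}

\subsection{Estimates}\label{sec:est}

We first show that a short curve can be deformed by a definite relative amount at a small price, whatever its shape.

\begin{lemma}\label{lem:hop}
There are $\alpha,\ell_*>0$ with the following property. If $\ell_p\le\ell_*$ and $g\in H^1([0,1],SO^+(1,d))$ satisfies $[g-I]_p\le\alpha$, then
\[
\dist(c_p,c_{gp})\le C\ell_p^\gamma.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_p$, and set $\Lambda=e^\tau=\e_0\ell^{1/q-1}$. Here $\e_0\in(0,1]$ is a fixed constant; $\e_0=1$ suffices for now. We take $\ell_*$ so small that $\tanh\tau\ge\frac12$ and that all the curves below have length at most $1$.

For a unit vector $e$ and $u\perp e$, let $e\wedge u\in\mathfrak{so}(d)$ be the commutator of $B(e)$ and $B(u)$, and put
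\[
Z_e(u)\coloneqq\Ad_{e^{-\tau B(e)}}B(u/\cosh\tau)=B(u)-\tanh\tau\,(e\wedge u).
\]
When $e$ ranges over a non-empty open subset of the sphere, these elements span $\g$. Indeed, a linear functional that annihilates them does so for all $e$, by analyticity. Comparing $e$ with $-e$, we see that it annihilates every $B(u)$ and every $e\wedge u$. Whether a given family of these elements spans $\g$ does not depend on $\tau>0$.

By compactness we can therefore fix unit vectors $e_1,\dots,e_J$ such that, for every unit vector $v$, the elements $Z_{e_j}(u)$ with
\[
j\in S(v)\coloneqq\{j:e_j\cdot v\ge\tfrac12\}
\]
span $\g$. For $u=(u_1,\dots,u_J)$ with $u_j\perp e_j$, let
\[
\Phi(u)\coloneqq\exp Z_{e_J}(u_J)\cdots\exp Z_{e_1}(u_1).
\]
For small $u$, the map $\Phi(u)^{-1}d\Phi(u)$ has a right inverse $R_{S(v)}(u)$ that is smooth in $u$ and takes values in the coordinates indexed by $S(v)$. Also, $\Phi$ has a smooth local right inverse sending $I$ to $0$. All the bounds on these maps are uniform for $\tanh\tau\in[\frac12,1]$.

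Let $u(0)$ be the image of $g(0)$ under this local right inverse, and solve the Carath\'eodory equation
\begin{equation}\label{eq:u}
u'=R_{S(v(\theta))}(u)\,g^{-1}g',
\end{equation}
where $v$ is the direction of $p$. Since $\int|g'|\le\alpha$, the solution exists on $[0,1]$ if $\alpha$ is small. It satisfies
\[
\Phi(u)=g,\qquad[u]_p\le C\alpha,\qquad u_j'=0\ \text{ a.e.\ on }\{e_j\cdot v<\tfrac12\}.
\]

We apply the factors of $\Phi(u)$ in order, keeping $c(0)=0$. For the $j$-th factor we solve \eqref{eq:boost} in three phases:
\[
b=e_j\text{ for time }\tau,\qquad b=u_j/\cosh\tau\text{ for time }1,\qquad b=-e_j\text{ for time }\tau.
\]
At every moment the curve has the form $e^{tB(e_j)}\Psi p$, with $0\le t\le\tau$ and $[\Psi-I]_p\le C\alpha$. Its length is thus at most $Ce^t\ell$.

In the first and third phases $\partial_sb=0$. By Lemma~\ref{lem:norm}, their $G$-length is at most $C\int_0^\tau(e^t\ell)^\sigma dt\le C(\Lambda\ell)^\sigma$.

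In the second phase $t=\tau$. Where $u_j'\ne0$, the vector $x=\Psi p$ satisfies $e_j\cdot\vec x\ge0$ and $x^0\ge p^0/2$. There the speed of the curve is
\[
x^0\cosh\tau+e_j\cdot\vec x\,\sinh\tau\ge\Lambda p^0/4.
\]
Consequently $\|\partial_sb\|^2_{L^2(ds)}\le C\Lambda^{-3}\int|u'|^2/p^0\le C\Lambda^{-3}\ell^{-1}$. Altogether,
\[
\dist(c_p,c_{gp})\le C\big((\Lambda\ell)^\sigma+\Lambda^{-3/2}\ell^{-1/2}\big)\le C\ell^\gamma.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
If $\ell_p^\gamma+\varrho(p,\tilde p)<\ell_*^\gamma$, then
\[
\dist(c_p,c_{\tilde p})\le C\big(\ell_p^\gamma+\varrho(p,\tilde p)\big).
\]
Consequently, as $\e\to0$ the curves $c_{\e p}$ converge to a point $\zero\in\overline\I\setminus\I$ that does not depend on $p$, and
\begin{equation}\label{eq:upper}
\dist(c_p,\zero)\le C\big(\ell_p^\gamma+\Delta(p)\big)\qquad\text{whenever }\ell_p^\gamma+\Delta(p)<\ell_*^\gamma.
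\end{equation}
\end{prop}

\begin{proof}
Take a controlled path from $p$ to $\tilde p$ of cost $\delta<\ell_*^\gamma-\ell_p^\gamma$. By \eqref{eq:speed}, $\ell^\gamma\le\ell_p^\gamma+\delta<\ell_*^\gamma$ along it. Divide the path at times $t_k$ so that $\int[X]\,dt$ equals a small constant $\alpha'$ on each piece except the last, where it is at most $\alpha'$.

On each piece, $p^0(t,\theta)$ changes by a bounded factor. By \eqref{eq:flow} and Minkowski's inequality, the flow $g$ across the piece satisfies $[g-I]_{p(t_k)}\le C\alpha'\le\alpha$. Lemma~\ref{lem:hop} bounds the $G$-distance between the endpoints of the piece by $C\ell(t_k)^\gamma$. For every piece but the last, this is at most a constant times its cost. For the last, it is at most $C(\ell_p^\gamma+\delta)$. Summing proves the first claim.

The remaining claims follow from \eqref{eq:vertex} and the definition of $\Delta$. The limit is not in $\I$ because the lengths tend to zero.
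\end{proof}

A translation by $x\in\R^d$ moves $c_{\e p}$ a distance at most $|x|\sqrt{a_0\e\ell_p}$. Hence translations, which are isometries, fix $\zero$.

We turn to the opposite comparison. A path of finite $G$-length need not have finite cost. However, it does after a suitable time-dependent change of Lorentz frame.

\begin{prop}\label{prop:lower}
Let $c(t)$, $t\in[0,T)$, be a piecewise $C^1$ path in $\I$ of $G$-length $\delta<\infty$, with $\ell(t)\le1$ and $\ell(t)\to0$. Let $p=(|c'|,c')$. Then there is a collapsing path that starts at $p(0)$ and has cost at most $C(\delta+\ell(0)^\gamma)$.
\end{prop}

\begin{proof}
By \eqref{eq:boost} and Lemma~\ref{lem:norm}, $p(t)$ has a control $X$ with
\begin{equation}\label{eq:input}
\ell^\sigma\|X\|_\infty+A\le C\|\partial_tc\|_c,\qquad A\coloneqq\|\partial_sX\|_{L^2(ds)}.
\end{equation}
This is all that we use. Let $X_0(t)=X(t,0)$, so that $\|X-X_0\|_\infty\le\ell^{1/2}A$. With $o=(1,0)\in\R^{1+d}$, define
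\[
Q\coloneqq\int_0^1p\,d\theta+\ell^{2q-1}o,\qquad M\coloneqq\langle Q,Q\rangle^{1/2}.
\]
Then $\ell^q\le M\le Q^0\le2\ell$.

Let $\Gamma_0(t)$ be the pure boost with $\Gamma_0Q=Mo$, and set $\Gamma=R\Gamma_0$. We choose $R(t)\in SO(d)$, with $R(0)=I$, by solving a linear equation, so that
\[
(\partial_t\Gamma)\Gamma^{-1}+\Ad_\Gamma X_0=B(y)
\]
has no rotational part. By \eqref{eq:Ad}, $|\Gamma|\le2Q^0/M\le4\ell/M$.

The path $\tilde p=\Gamma p$ has control $\tilde X=B(y)+\Ad_\Gamma(X-X_0)$. Its speed satisfies $\tilde p^0\ge p^0/|\Gamma|$, and its length satisfies $\tilde\ell\le(\Gamma Q)^0=M\to0$. Using \eqref{eq:Ad} again, we obtain
\begin{equation}\label{eq:top}
[\Ad_\Gamma(X-X_0)]_{\tilde p}\le C\big(|\Gamma|\,\ell^{1/2}+M^{1/2}|\Gamma|^{3/2}\big)A\le C\ell^{3/2}A/M.
\end{equation}

To estimate $y$, we differentiate $\Gamma Q=Mo$ and take the spatial part. This gives $M|y|\le|\Gamma(\partial_tQ-X_0Q)|$, where
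\[
\Gamma(\partial_tQ-X_0Q)=\int_0^1\Ad_\Gamma(X-X_0)\,\tilde p\,d\theta+\Gamma\big(\partial_t(\ell^{2q-1})\,o-\ell^{2q-1}X_0o\big).
\]
By \eqref{eq:top}, and since $|\partial_t\ell|\le\sqrt2\,\ell\|X\|_\infty$,
\[
|y|\le C\big(\ell^{3/2}A/M+\ell^{2q}\|X\|_\infty/M^2\big).
\]
Now $M\ge\ell^q$, $q\gamma=\sigma$ and $q=\sigma+\frac32$, so
\[
\tilde\ell^{\,\gamma}[\tilde X]_{\tilde p}\le C\big(\ell^{3/2}M^{\gamma-1}A+\ell^{2q}M^{\gamma-2}\|X\|_\infty\big)\le C\big(A+\ell^\sigma\|X\|_\infty\big).
\]
Thus $\tilde p$ is a collapsing path of cost at most $C\delta$.

It remains to join $p(0)$ to $\tilde p(0)$. Write $\Gamma(0)=e^{\tau B(e)}$ with $|e|=1$, $\tau\ge0$. For $0\le t\le\tau$, the length of $e^{tB(e)}p(0)$ is at most $M(0)\cosh(\tau-t)\le4\ell(0)e^{-t}$. This path therefore costs at most $C\ell(0)^\gamma$.
\end{proof}

\subsection{Collapsing paths}\label{sec:collapse}

This section concerns only the distance $\varrho$. Our goal is the following.

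\begin{prop}\label{prop:key}
If a collapsing path of cost $\delta$ starts at $p$, then $\Delta(p)\le C\delta$.
\end{prop}

We need three lemmas. The first concerns the Lorentz-invariant quantity
\[
W\coloneqq p^0|v'|=(-\langle p',p'\rangle)^{1/2},
\]
which is the curvature times the square of the speed.

\begin{lemma}\label{lem:decay}
Along a collapsing path, $p(t,\theta)\to0$ for almost every $\theta$, and $W(t,\cdot)\to0$ in measure.
\end{lemma}

\begin{proof}
Since $\ell$ is bounded and $\gamma\le\frac12$, both $\int\ell[X]\,dt$ and $\int\ell^{1/2}[X]\,dt$ are finite. By \eqref{eq:speed}, $\iint|\partial_tp^0|\,dt\,d\theta<\infty$. So $p^0(t,\theta)$ converges for almost every $\theta$, and the limit is $0$ by Fatou's lemma.

For an interval $K\subset[0,1]$, let $\ell_K=\int_Kp^0$, and define $m_K\in[0,\ell_K]$ by
\[
m_K^2\coloneqq\iint_{K\times K}\langle p,\bar p\rangle=\frac12\iint_{K\times K}p^0\bar p^0\,|v-\bar v|^2.
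\]
Here a bar denotes evaluation at the second variable. Elements of $\g$ are skew with respect to $\langle\cdot,\cdot\rangle$, so
\[
\partial_t\langle p,\bar p\rangle=\langle(X-\bar X)p,\bar p\rangle=\big\langle(X-\bar X)p,\ \bar p^0(0,\bar v-v)\big\rangle.
\]
By Cauchy--Schwarz, $|\partial_tm_K^2|\le2m_K\ell_K\int_K|X'|$. Since $m_K\to0$ as $t\to T$, it follows that
\[
m_K(t)\le\int_t^T\ell_K\int_K|X'|\,d\theta\,d\tau.
\]

By \eqref{eq:speed}, $\int_t^T[X]\,d\tau=\infty$. We can thus divide $[t,T)$ at times $t=t_0<t_1<\cdots$ into pieces on which $\int[X]\,d\tau=1$. On each piece, every $\ell_K$ changes by a bounded factor. Summing over a partition of $[0,1]$ and using Cauchy--Schwarz, we get
\begin{align*}
\sum_Km_K(t)^{1/2}&\le C\sum_k\sum_K\Big(\ell_K(t_k)\int_{t_k}^{t_{k+1}}\!\!\int_K|X'|\Big)^{1/2}\\
&\le C\sum_k\ell(t_k)^{1/2}\le C\int_t^T\ell^{1/2}[X]\,d\tau.
\end{align*}
If the intervals $K\ni\theta$ shrink to a point of differentiability of $v$, then $m_K/|K|^2\to W(\theta)/\sqrt{12}$. Fatou's lemma, applied to uniform partitions, now gives
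\[
\int_0^1W(t)^{1/2}\,d\theta\le C\int_t^T\ell^{1/2}[X]\,d\tau\to0.\qedhere
\]
\end{proof}

Next, we use a collapsing path to redistribute the curvature of its initial curve on a fine scale.

\begin{lemma}\label{lem:osc}
Let a collapsing path of cost $\delta$ start at $p=\ell_0(1,v)$, where $\ell_0$ is constant. Let $s_N:[0,1]\to\{\pm1\}$ converge weakly to $0$ in $L^2$, and let $\e>0$. Then there are $p_N=p_N^0(1,v_N)\in\PP$ such that $p_N\to p$ uniformly and
\[
\limsup_{N\to\infty}\|v_N'-(1+s_N)v'\|_{L^2}\le\e,\qquad\limsup_{N\to\infty}\varrho(p,p_N)\le4\delta.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decay}, we can fix $t_1<T$ such that the set $E=\{W(t_1)\le\e\ell_0/2\}$ satisfies $\|v'\|_{L^2([0,1]\setminus E)}\le\e/2$. Let $\omega_N=s_N\mathbf 1_E$, and define
\[
X_N(t,\theta)\coloneqq X(t,\theta)+\int_0^\theta\omega_N\,X'(t,\cdot).
\]
Then $X_N'=(1+\omega_N)X'$ and $[X_N]_{p(t)}\le3[X]_{p(t)}$. Since $\omega_N$ converges weakly to $0$, dominated convergence gives $X_N\to X$ in $L^1([0,t_1],C^0)$. So the flows $g_N$ converge to $g$ uniformly on $[0,t_1]\times[0,1]$.

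Put $p_N\coloneqq g_N(t_1)^{-1}p(t_1)$. Then $g_N(t)p_N\to p(t)$ uniformly. We can go from $p$ to $p(t_1)$ with the control $X$, and return to $p_N$ by reversing $X_N$. This shows that $\limsup\varrho(p,p_N)\le\delta+3\delta$.

From now on, flows are evaluated at $t_1$, and $o(1)$ refers to the $L^2$-norm. By \eqref{eq:flow},
\[
g_N^{-1}g_N'=(1+\omega_N)\,g^{-1}g'+o(1).
\]
Let $\xi=g^{-1}p(t_1)'$, so that $g^{-1}g'p=\xi-p'$. Differentiating $g_Np_N=p(t_1)$ gives
\[
p_N'=\xi-(1+\omega_N)(\xi-p')+o(1)=(1+\omega_N)p'-\omega_N\xi+o(1).
\]
We have $\langle\xi,p\rangle=0$ and $-\langle\xi,\xi\rangle=W(t_1)^2$. Hence the differential at $p$ of the map $x\mapsto\vec x/x^0$ sends $\xi$ to a vector $\zeta$ with $|\zeta|=W(t_1)/\ell_0$. Therefore
\[
v_N'-(1+s_N)v'=-s_N\mathbf 1_{[0,1]\setminus E}\,v'-\omega_N\zeta+o(1).
\]
Each of the first two terms on the right has norm at most $\e/2$.
\end{proof}

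The last lemma removes straight pieces. It is essential that the bound does not depend on their number or size.

\begin{lemma}\label{lem:straight}
Let a collapsing path of cost $\delta$ start at $p$. Let $J_1,\dots,J_N$ be disjoint closed intervals, on each of which the direction of $p$ is constant and $X(t,\cdot)$ is constant for every $t$. Let $\phi:[0,1]\to(0,1]$ be smooth, with $\phi-1$ compactly supported in the union of the interiors of the $J_i$. Then
\[
\varrho(p,\phi p)\le8\delta.
\]
\end{lemma}

\begin{proof}
Let $v_i$ be the direction of $p$ on $J_i$, and let $g_i(t)$ be the flow there. Choose a unit vector $e_i\perp v_i$. Consider the null vectors $n_i=(1,v_i)$, $\bar n_i=(1,-v_i)$ and
\[
n_i(r)\coloneqq n_i+2r(0,e_i)+r^2\bar n_i,\qquad r\in\R.
\]
Let $f_i(t)=(g_i(t)n_i)^0$ and $\bar f_i(t)=(g_i(t)\bar n_i)^0$. The two numbers $(g_in_i(\pm r))^0$ are positive, and their sum is $2(f_i+r^2\bar f_i)$. Hence
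\begin{equation}\label{eq:tilt}
(g_in_i(\pm r))^0\le2(f_i+r^2\bar f_i),\qquad\max_\pm\,(g_in_i(\pm r))^0\ge r^2\bar f_i.
\end{equation}
Since $f_i(t)\int_{J_i}p^0\le\ell(t)$, we have $f_i\to0$. Also $2=\langle g_in_i,g_i\bar n_i\rangle\le2f_i\bar f_i$, so $\bar f_i\to\infty$. In other words, a tilted piece eventually grows.

Fix $t^*<T$. Let $t_i$ maximize $\bar f_i/\ell$ on $[0,t^*]$, and define $r_i$ by
\[
r_i^2\,\bar f_i(t_i)=\ell(t_i)/\ell(0).
\]
We choose the sign of $r_i$ so that $(g_i(t_i)n_i(r_i))^0\ge r_i^2\bar f_i(t_i)$. As $t^*\to T$, we have $t_i\to T$ and $r_i\to0$.

Let $\phi_i$ equal $\phi$ on $J_i$ and $1$ elsewhere. Choose a smooth $\chi_i:[0,1]\to[0,1]$, supported in $J_i$ and equal to $1$ near the support of $\phi_i-1$. Define
\[
\tilde p\coloneqq p^0\,n_i(r_i\chi_i)\ \text{ on }J_i,\qquad\tilde p\coloneqq p\ \text{ elsewhere},
\]
and let $\tilde p(t)=g(t)\tilde p$. By \eqref{eq:tilt} and the choice of $r_i$, the length of $\tilde p(t)$ is at most $4\ell(t)$ for $t\le t^*$.

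Multiplication by $\phi_i$ commutes with the flow and does not increase lengths. Moreover, $X'=0$ on the $J_i$, which is the only place where we modify $p$. Thus, at $\tilde p(t)$ multiplied by any of the $\phi_i$, the control $X$ incurs cost at a rate of at most
\[
4^{\gamma+1/2}\,\ell^\gamma[X]\le4\ell^\gamma[X].
\]

We now construct a path from $\tilde p$ to $\phi\tilde p$. We follow the control $X$ from time $0$ to time $t^*$, pausing at each $t_i$ to multiply the current curve by $\phi_i$. Then we follow $X$ backwards to time $0$. Apart from the pauses, this costs at most $8\delta$.

At time $t_i$, near the support of $\phi_i-1$, the current curve has a constant direction $w$ and speed at least $p^0\,\ell(t_i)/\ell(0)$. Since $B(w)(1,w)=(1,w)$, running the control $Y=(\log\phi_i)B(w)$ for unit time multiplies the curve by $\phi_i$. The total length stays below $4\ell(t_i)$ while we do so. Therefore $[Y]$ is bounded by a constant $C_{p,\phi}$ that does not depend on $t^*$. We conclude that
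\[
\varrho(\tilde p,\phi\tilde p)\le8\delta+C_{p,\phi}\sum_{i=1}^N\big(4\ell(t_i)\big)^\gamma.
\]
As $t^*\to T$, the sum tends to $0$ and $\tilde p\to p$ in $H^1$. The claim follows from the continuity of $\varrho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
After a reparametrization, $p=\ell_0(1,v)$ with $\ell_0$ constant. We use the following fact twice. If $\varphi_N:[0,1]\to[0,1]$ are non-decreasing, uniformly Lipschitz, and converge uniformly to the identity, then
\begin{equation}\label{eq:comp}
(v\circ\varphi_N)'-\varphi_N'\,v'\to0\qquad\text{in }L^2.
\end{equation}
This is clear for $v\in C^1$. It extends to $v\in H^1$ by density, since both terms are bounded in $L^2$ by a constant times $\|v'\|_{L^2}$.

\emph{Step 1: choosing the straight pieces.} The function
\[
\mu(\theta)\coloneqq\int_0^Tp^0(t,\theta)\,\ell^{\gamma-1}[X]\,dt
\]
has integral $\delta$. In each cell $(\frac{i-1}N,\frac iN)$, choose a point $\theta_i$ at which $\mu$ is at most its average over the cell and $p(t,\theta_i)\to0$. This is possible by Lemma~\ref{lem:decay}, and it gives $\frac1N\sum_i\mu(\theta_i)\le\delta$.

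Let $\psi_N:[0,1]\to[0,1]$ be the continuous function that fixes the endpoints of the cells and has slope $2$, except on one interval $J_i$ of length $\frac1{2N}$ in each cell, where it equals $\theta_i$. Then $s_N=\psi_N'-1$ takes the values $\pm1$ and has mean zero on each cell. So it converges weakly to $0$.

\emph{Step 2: creating them.} Fix $\e>0$, let $p_N$ be given by Lemma~\ref{lem:osc}, and set
\[
\hat v_N\coloneqq v\circ\psi_N,\qquad\hat p_N\coloneqq p_N^0\,(1,\hat v_N).
\]
Then $\hat v_N-v_N\to0$ uniformly, and $\limsup\|\hat v_N'-v_N'\|_{L^2}\le\e$ by \eqref{eq:comp}. Linear interpolation between the spatial parts of $p_N$ and $\hat p_N$ has the control $B(b)$, where
\[
b=\frac{\hat v_N-v_N}{|(1-t)v_N+t\hat v_N|}.
\]
The directions are bounded in $H^1$, and $p_N^0\to\ell_0$ uniformly. So this path costs at most $\ell_0^\gamma\e+o(1)$, and
\begin{equation}\label{eq:step2}
\limsup_{N\to\infty}\varrho(p,\hat p_N)\le4\delta+\ell_0^\gamma\e.
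\end{equation}

\emph{Step 3: removing them.} For large $N$, we have $\frac12\le p_N^0/\ell_0\le2$. The path
\[
\hat p_N(t)\coloneqq(p_N^0/\ell_0)\;p(t)\circ\psi_N
\]
starts at $\hat p_N$. Its control is $X\circ\psi_N$, which is constant on each $J_i$. Its length is at most
\[
\lambda(t)\ell(t)\coloneqq\ell(t)+\frac1N\sum_ip^0(t,\theta_i),
\]
which tends to $0$. A change of variables gives
\[
\int_0^1\frac{|(X\circ\psi_N)'|^2}{\hat p_N^0(t)}\,d\theta\le4\int_0^1\frac{|X'|^2}{p^0(t)}\,d\theta.
\]
Since $\lambda\ge1$ and $\gamma+\frac12\le1$, the cost of this path is at most
\[
2\int_0^T\lambda\,\ell^\gamma[X]\,dt=2\delta+\frac2N\sum_i\mu(\theta_i)\le4\delta.
\]
Choose $\phi_N$ as in Lemma~\ref{lem:straight}, with $\int_{\bigcup J_i}\phi_N\le1/N$. That lemma gives
\begin{equation}\label{eq:step3}
\varrho(\hat p_N,\phi_N\hat p_N)\le32\delta.
\end{equation}

\emph{Step 4: identifying the result.} The length $L_N$ of $\phi_N\hat p_N$ tends to $\ell_0/2$. Its constant speed reparametrization is $L_N(1,v\circ\varphi_N)$, where
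\[
\varphi_N=\psi_N\circ S_N^{-1},\qquad S_N(\theta)=L_N^{-1}\int_0^\theta\phi_Np_N^0.
\]
On $S_N(\bigcup J_i)$, whose measure tends to $0$, we have $\varphi_N'=0$. Elsewhere $\varphi_N'=2L_N/(p_N^0\circ S_N^{-1})$, which tends to $1$ uniformly. By \eqref{eq:comp}, $L_N(1,v\circ\varphi_N)\to p/2$ in $H^1$. Since $\Delta$ is continuous, reparametrization-invariant and homogeneous,
\[
\Delta(\phi_N\hat p_N)\to\Delta(p/2)=2^{-\gamma}\Delta(p).
\]
Combining this with \eqref{eq:step2} and \eqref{eq:step3}, and letting $\e\to0$, we obtain
\[
\Delta(p)\le36\,\delta+2^{-\gamma}\Delta(p).
\]
As $\Delta(p)$ is finite, the proposition follows.
\end{proof}

\subsection{Proof of main theorem}\label{sec:proof}

Let $\N=\R^d$. Proposition~\ref{prop:upper} provides the point $\zero$. Since translations fix it, $\e c\to\zero$ for every $c\in\I$.

Let $(c_m)$ be a Cauchy sequence with no limit in $\I$. By Theorem~\ref{thm:BMM}, $\ell_{c_m}\to0$. Pass to a subsequence with $\dist(c_m,c_{m+1})<2^{-m}$, and join consecutive terms by paths of length less than $2^{-m}$. This gives a path $c(t)$, $t\in[0,\infty)$, of finite $G$-length. By Theorem~\ref{thm:BMM}, $\ell(t)\to0$.

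Let $\delta(t)$ be the $G$-length of the part of the path after time $t$, and let $p=(|c'|,c')$. For large $t$, we apply Proposition~\ref{prop:lower} to this part, and then Proposition~\ref{prop:key}. We find that
\[
\Delta(p(t))\le C\big(\delta(t)+\ell(t)^\gamma\big)\to0.
\]
By \eqref{eq:upper},
\[
\dist(c(t),\zero)=\dist(c_{p(t)},\zero)\to0.
\]
Hence $c_m\to\zero$. This proves Theorem~\ref{thm:main} for $\N=\R^d$. \qed

\subsection{Manifold-valued curves}\label{sec:mfd}

Let $F$ be an orthonormal frame at a point of $\N$. For $p\in\PP$, let $c_{F,p}$ be the Cartan development of $p$. This is the curve that starts at the base point of $F$ and whose velocity has components $\vec p$ in the parallel extension of $F$ along it. Every curve in $\I$ has this form.

Given a path $c(t)$ in $\I$, we transport $F$ in parallel along $t\mapsto c(t,0)$, and then along each curve. Let $\eta$ be the components of $\partial_tc$ in this frame, let $b=\partial_s\eta$, and write $\nabla_tF=F\Omega$ with $\Omega\in\mathfrak{so}(d)$. From $\nabla_tc'=\nabla_\theta\partial_tc$ and the definition of curvature, we obtain
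\begin{equation}\label{eq:dev}
\partial_tp=(B(b)-\Omega)\,p,\qquad\Omega'=\mathcal R_F(\vec p,\eta),\qquad\Omega|_{\theta=0}=0,
\end{equation}
where $\mathcal R_F$ is the curvature tensor expressed in the frame.

The $G$-norm of $\partial_tc$ is given by the Euclidean formula applied to $\eta$, so Lemma~\ref{lem:norm} holds. Also $\|\partial_s\Omega\|_{L^2(ds)}\le C\|\eta\|_{L^2(ds)}$. Therefore $X=B(b)-\Omega$ satisfies \eqref{eq:input}, and Proposition~\ref{prop:lower} holds with the same proof. Section~\ref{sec:collapse} does not involve $\N$. It remains to treat Lemma~\ref{lem:hop} and the point $\zero$.

\begin{lemma}\label{lem:hopN}
After decreasing $\alpha$ and $\ell_*$, Lemma~\ref{lem:hop} holds for the curves $c_{F,p}$ and $c_{F,gp}$, with constants independent of $F$.
\end{lemma}

\begin{proof}
Keep $F$ fixed. Given $b(t,\theta)$, put $\eta=\int_0^\theta b\,p^0$. Then \eqref{eq:dev} is an ordinary differential equation for $p\in C^0([0,1],\mathcal C)$. Its right-hand side is Lipschitz on sets where $p^0$ is bounded above and below, and $|\partial_t\log p^0|\le|b|$. So solutions exist for all times, and they remain in $H^1$ when $b$ does.

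The velocity of the path $c_{F,p(t)}$ has components $\eta$. Indeed, its components and its connection form solve the same linear system in $\theta$ as $(\eta,\Omega)$, with the same initial values.

Given $g$ with $[g-I]_p\le\alpha$, we use the function $b$ from the proof of Lemma~\ref{lem:hop}. Let $g_E$ be the flow of $B(b)$, and write the flow of $B(b)-\Omega$ as $g_Ek$. Then $k$ is the flow of the control $-\Ad_{g_E^{-1}}\Omega$.

At each moment $g_E=e^{tB(e_j)}\Psi$, with $0\le t\le\tau$ and $[\Psi-I]_p\le C\alpha$. As long as $[k-I]_p\le\alpha$, the current speed is at most $Ce^tp^0$, and $|\eta|\le Ce^t\ell$. Hence $|\Omega'|\le Ce^{2t}\ell\,p^0$, and by \eqref{eq:Ad},
\[
[\Ad_{g_E^{-1}}\Omega]_p\le Ce^{3t}\ell^2.
\]
Integrating over all the phases, we get
\[
[k-I]_p\le C\Lambda^3\ell^2=C\e_0^3\,\ell^{3/q-1}\le C\e_0^3,
\]
where the last step uses $q\le3$. For small $\e_0$, a continuity argument shows that this bound holds throughout. The estimate of the $G$-length is then unchanged, with $\Psi k$ in place of $\Psi$. The path ends at $c_{F,\,gk_gp}$, where $k_g$ is the final value of $k$.

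Now let $[g_*-I]_p\le\alpha/8$. We must solve $gk_g=g_*$. The set
\[
\mathcal K=\{Z\in H^1([0,1],\g):[Z]_p\le\alpha/2\}
\]
is convex and compact in $C^0$. For small $\e_0$, the map $Z\mapsto\log(g_*k_{\exp Z}^{-1})$ sends $\mathcal K$ to itself.

This map is continuous in $C^0$. Indeed, suppose $Z_m\to Z$ uniformly in $\mathcal K$. Then the terms $g_m^{-1}g_m'$ in \eqref{eq:u} converge weakly in $L^2$. The solutions $u_m$ are bounded in $H^1$, so by uniqueness for \eqref{eq:u} they converge uniformly to $u$. Finally, $k_g$ depends continuously on $u\in C^0$. Schauder's fixed point theorem now gives the required $g$.
\end{proof}

Proposition~\ref{prop:upper} therefore holds for each $F$, with uniform constants and a limit point $\zero_F$. This point is the limit of the geodesic segments $\theta\mapsto\exp_x(\e\theta w)$, where $x$ is the base point of $F$ and $w$ is any unit vector at $x$. In particular, it depends only on $x$.

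Move $x$ along a path in $\N$, transporting $w$ in parallel. The variation of the segment is a Jacobi field $h$ with $h(0)=\partial_tx$ and $\nabla_sh(0)=0$. Hence $\|h\|_c\le C\sqrt\e\,|\partial_tx|$. Since $\N$ is connected, $\zero_F$ does not depend on $F$.

The argument of Section~\ref{sec:proof}, applied to $c(t)=c_{F(t),p(t)}$, now completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Minimizing geodesics}\label{sec:geo}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
Let $z\in\I$, $\tilde z\in\overline\I$ and $L=\dist(z,\tilde z)$. Choose paths $c_m:[0,1]\to\I$ that start at $z$ and satisfy $\|\partial_tc_m\|_{c_m}\le L+\frac1m$. We require $c_m(1)=\tilde z$ if $\tilde z\in\I$, and $c_m(1)\to\zero$ otherwise. By Theorem~\ref{thm:BMM}, after passing to a subsequence, the functions $t\mapsto\ell_{c_m(t)}$ converge uniformly to a function $f$.

Suppose that $f>0$ on $[0,t_1]$. By Lemma~\ref{lem:norm}, $b_m=\partial_s\partial_tc_m$ satisfies a uniform bound on $\|b_m\|_\infty+\|\partial_sb_m\|_{L^2(ds)}$ there. Let $v_m=c_m'/|c_m'|$. We have
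\[
\partial_tc_m'=b_m|c_m'|,\qquad\partial_tc_m''=b_m'|c_m'|+b_m\,(v_m\cdot c_m'').
\]
By Gr\"onwall's inequality, $|c_m'|$ is uniformly bounded above and below, and the paths are uniformly Lipschitz into $H^2$.

A subsequence therefore converges in $C^0([0,t_1],C^1)$ to a Lipschitz path $c$ in $\I$, with $\partial_tc_m$ and $b_m$ converging weakly in $L^2([0,t_1],H^1)$. The weights $|c_m'|^{\pm1}$ converge uniformly, so the energy is lower semicontinuous on every subinterval. Hence $\|\partial_tc\|_c\le L$ and $\ell_{c(t)}=f(t)$.

If $f>0$ on $[0,1]$, then $c$ is a minimizing path from $z$ to $\tilde z$. Otherwise, a diagonal argument defines $c$ up to the first zero $t_0$ of $f$. By Theorem~\ref{thm:main}, $c(t)\to\zero$ as $t\to t_0$, so $\dist(z,\zero)\le t_0L$.

When $\tilde z=\zero$, this forces $t_0=1$, and $c$ is minimizing. When $\tilde z\in\I$, the same argument from the other end gives $\dist(\tilde z,\zero)\le(1-t_0)L$. So the minimizing paths from $z$ and from $\tilde z$ to $\zero$ together have length $L$.

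Finally, minimizing paths of constant speed in a strong Riemannian manifold are geodesics \cite[Chapter VIII]{Lang}. A geodesic that tends to $\zero$ in finite time cannot be continued in $\I$.
\end{proof}

\end{document}
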